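# Strange Attractors and Universal Dynamics from Purely Non-Hermitian Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions that act only through gain and loss were recently shown to sustain limit cycles in two coupled photon condensates. How complex the dynamics generated by such interactions can become has remained open. Here we prove that two sites already support strange attractors and infinitely many coexisting stable limit cycles. This holds for instantaneous on-site interactions of any two nonzero strengths of unequal magnitude, with no Kerr term, coherent drive or reservoir memory. The gains and detuning near which it happens are given in closed form. We prove the same for the full photon–reservoir model near its exceptional point, without adiabatic elimination. Finally, we show that networks with real, reciprocal tunnelling and on-site nonlinear loss reproduce any smooth finite-dimensional flow, to any accuracy, on an attracting manifold. Every structurally stable attractor that conservative interactions can organise can therefore be organised by dissipative interactions alone.

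## Introduction

A conservative interaction shifts the frequency of a mode according to its population, whereas a dissipative interaction changes only its growth rate. The first couples amplitude to phase and is a familiar source of chaos. The second is best known for stabilising stationary states, as gain saturation does in a laser.

Peters *et al.* [1] asked whether local dissipative interactions can organise attractor landscapes as conservative ones do. They observed limit cycles in a dye-filled double-well microcavity, and their simulations showed one limit cycle coexisting with one fixed point. The measured frequency, about 0.3 GHz, is comparable to the unsaturated molecular relaxation rate of their model, 0.45 GHz. It is therefore natural to ask both how much further the complexity can go and whether it needs the memory of the reservoir.

Limit cycles are known in gain–loss dimers with instantaneous saturation [2]. Chaos has been found numerically in coupled cavities with a Kerr term [3] and in coupled class-B lasers [4]. Closest to the present setting, lasers near an exceptional point show combs, bistability and a period-doubling cascade in numerical calculations, driven by an oscillating inversion [5,6]. Analytic proofs of chaos can be based on a triple zero eigenvalue [7–9], as was done for coupled Brusselators [10] and for a two-mode Ginzburg–Landau system with a large Hermitian nonlinearity [11]. We know of no earlier demonstration of chaos in a tunnel-coupled dimer whose only nonlinearity is instantaneous, local and dissipative, and of no proof of chaos for the model of Ref. [1].

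Here we prove both, using the triple-zero method. We then answer the question of Ref. [1] for networks by showing that dissipative interactions are dynamically universal. All results are analytic and concern the noise-free equations.

## Results

### Model and Definitions

The fields of Ref. [1] obey

$$\dot\psi_j=(g_j-i\Delta_j)\psi_j-iJ\psi_{3-j},\qquad j=1,2,\tag{1}$$

with $J>0$, photon numbers $N_j=|\psi_j|^2$ and detuning $\Delta=\Delta_1-\Delta_2$. In the *instantaneous model* the real gains are

$$g_j=G^{(0)}_j+\mathcal G_jN_j.\tag{2}$$

In the *photon–reservoir model* they depend on the excited molecule fractions $m_j$ through $w_j=M[B_{\rm em}m_j-B_{\rm abs}(1-m_j)]$. The rate equations of Ref. [1] then read exactly

$$g_j=\tfrac12(w_j-\kappa),\qquad \dot w_j=\gamma_j(\Lambda-w_j)-\Lambda\tilde\Gamma-Bw_jN_j,\tag{3}$$

where $B=B_{\rm abs}+B_{\rm em}$, $\Lambda=MB_{\rm em}$, $\gamma_j=\Gamma_j^\uparrow+\Gamma^\downarrow$ and $\tilde\Gamma=\Gamma^\downarrow B/B_{\rm em}$.

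We identify states that differ by a global phase. A *strange attractor* is a compact invariant set that has a dense orbit with a positive Lyapunov exponent and attracts an open set of initial conditions. We call a parameter point an *organising centre* if each of its neighbourhoods contains:

1. an open set of parameters with a horseshoe, and hence positive topological entropy;
2. an arc on which strange attractors occur for a parameter set of positive length;
3. parameters with infinitely many coexisting stable limit cycles and, for every $n$, an open set with at least $n$ of them.

### Chaos from Instantaneous Interactions

**Result 1.** *Fix $J>0$ and nonzero $\mathcal G_1,\mathcal G_2$ of either sign, with $|\mathcal G_1|\ne|\mathcal G_2|$. Let $\rho$ be the real cube root of $\mathcal G_1/\mathcal G_2$, and choose $\theta$ with*

$$\tan^2\theta=\frac{(\rho-1)^2}{\rho^2+1},\qquad \mathcal G_1(\rho-1)\cos\theta<0.$$

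*Then the point*

$$G_1^{(0)}=J(2\rho-1)\cos\theta,\quad G_2^{(0)}=J\Big(1-\frac2\rho\Big)\cos\theta,\quad \Delta=-J\Big(\rho-\frac1\rho\Big)\sin\theta\tag{4}$$

*is an organising centre of Eqs. (1) and (2) in the space $(G_1^{(0)},G_2^{(0)},\Delta)$.*

The attractors lie near $N_1=-J(\rho-1)\cos\theta/\mathcal G_1$ and $N_2=\rho^2N_1$. Ordinary saturation on both sites is enough. For example, $\mathcal G_1=8\mathcal G_2<0$ gives $G_1^{(0)}=J\sqrt{15/2}$, $G_2^{(0)}=0$ and $|\Delta|=J\sqrt{3/8}$.

The number of sites is optimal. On a single site, $N$ obeys a scalar autonomous equation and cannot oscillate.

### Chaos in the Photon–Reservoir Dimer

The same behaviour occurs when the molecules are kept as dynamical variables, however slowly they relax.

**Result 2.** *Fix $\kappa>2J>0$, $\Gamma^\downarrow>0$ and any ratio $B_{\rm abs}/B_{\rm em}$. For every sufficiently small $\varepsilon=MB_{\rm em}-2\kappa>0$, Eqs. (1) and (3) have an organising centre in the space $(\Gamma_1^\uparrow,\Gamma_2^\uparrow,\Delta)$. It lies at*

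$$\Gamma^\uparrow_{1,2}=\frac{2\kappa\tilde\Gamma}{\kappa\mp2J}-\Gamma^\downarrow+O(\varepsilon),\qquad \Delta=O(\varepsilon^2).\tag{5}$$

Both pump rates are positive, and the two wells have the same dye and the same loss. As $\varepsilon\to0$ the centre approaches $g_1=-g_2=J$ and $N_j=0$, where the condensation threshold meets the exceptional point of Eq. (1). Chaos thus occurs arbitrarily close to threshold.

For $\kappa=4J$ and $B_{\rm abs}\ll B_{\rm em}$, Eq. (5) gives $\Gamma_1^\uparrow\approx3\Gamma^\downarrow$ and $\Gamma_2^\uparrow\approx\Gamma^\downarrow/3$. This is the 9:1 pump ratio used in Ref. [1], at a higher overall pump rate.

### Arbitrary Attractor Landscapes

The network version of the instantaneous model is

$$\dot\psi_j=\big(G_j^{(0)}-i\Delta_j+\mathcal G_j|\psi_j|^2\big)\psi_j-i\sum_kJ_{jk}\psi_k,\tag{6}$$

with real $J_{jk}=J_{kj}$ and all $\mathcal G_j<0$.

**Result 3.** *Let $f$ be a smooth vector field on a closed ball $\mathbb B\subset\mathbb R^d$, and let $\eta>0$. There is a finite network (6) whose flow, modulo the global phase, has a locally invariant and locally attracting $d$-dimensional manifold with the following property. The quantities $x_k=\mathrm{Re}(\psi_k/\psi_0)$, $k=1,\dots,d$, are coordinates on it, cover $\mathbb B$, and obey*

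$$\dot x=\tilde f(x),\qquad \|\tilde f-f\|_{C^1(\mathbb B)}<\eta.$$

Hyperbolic attractors persist under $C^1$-small perturbations. Any finite collection of them is therefore reproduced, up to orbit equivalence, by a purely dissipative network. This covers fixed points, limit cycles and hyperbolic strange attractors of any dimension. In particular, $f$ may describe any driven or damped lattice with Kerr interactions.

## Discussion

The limit cycles and bistability of Ref. [1] are the simplest part of what dissipative interactions can do. Two sites suffice for chaos and unbounded multistability, with or without reservoir memory. In networks, the absence of a Hermitian nonlinearity excludes no structurally stable attractor.

The results have three limits. First, Results 1 and 2 locate the chaotic windows but do not bound their widths. Result 2 requires $\kappa>2J$ and $MB_{\rm em}$ close to $2\kappa$, and makes no claim about the operating point of the existing experiment. Second, noise will blur the finer attractors, although its relative amplitude falls as $M^{-1/2}$ at fixed $MB_{\rm abs}$ and $MB_{\rm em}$. Third, Result 3 allows site-dependent parameters on a general graph and gives no bound on the number of sites.

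## Methods

### Stability function

Write $l_j=\ln|\psi_j|$ and $\psi_2/\psi_1=-i\rho e^{i\theta}$, where $\rho=\pm e^{l_2-l_1}$. Either sign may be used, since it amounts to a shift of $\theta$ by $\pi$. Define

$$a=J\rho\cos\theta,\quad b=J\rho^{-1}\cos\theta,\quad S=a+b,\quad p=b-a,\quad T=S\tan^2\theta.$$

Equation (1) becomes

$$\dot l_1=g_1-a,\qquad \dot l_2=g_2+b,\qquad \dot\theta=\Delta+J(\rho-\rho^{-1})\sin\theta.\tag{7}$$

A perturbation $\propto e^{\lambda t}$ of a stationary state gives $\delta g_j=-k_j\,\delta l_j/(1+\tau_j\lambda)$. For Eq. (2), $k_j=-2\mathcal G_jN_j$ and $\tau_j=0$. For Eq. (3), $\tau_j=1/(\gamma_j+BN_j)$ and $k_j=Bw_jN_j\tau_j$.

Put $X_j=\lambda+k_j/(1+\tau_j\lambda)$ and $\delta s=\delta l_2-\delta l_1$. The linearised equations are

$$\begin{aligned}X_1\delta l_1&=a(\tan\theta\,\delta\theta-\delta s),\\ X_2\delta l_2&=-b(\tan\theta\,\delta\theta+\delta s),\\ (\lambda+p)\,\delta\theta&=S\tan\theta\,\delta s.\end{aligned}\tag{8}$$

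Their determinant is

$$P(\lambda)=(\lambda+p)(X_1X_2+bX_1-aX_2)+T(bX_1+aX_2).\tag{9}$$

This is the characteristic polynomial of the instantaneous model. That of the photon–reservoir model is $(\lambda+\tau_1^{-1})(\lambda+\tau_2^{-1})P$.

If $k_1k_2p\ne0$, Eq. (8) at $\lambda=0$ determines every component from $\delta s$. The kernel of the Jacobian is then at most one-dimensional. Below we write $P=\sum_nc_n\lambda^n$, $K=(k_1+k_2)/2$ and $L=(k_1-k_2)/2$.

### From a triple zero to attractors

We use two published results. The first concerns the family

$$x'''=c^2-x'+\nu x''-x^2/2+O(\zeta),\tag{10}$$

which for small $\nu,\zeta$ has saddle-foci $Q_\pm$ near $x=\pm\sqrt2c$.

**Fact I** [8,9,12]. At $c=c_K=15\sqrt{22/19^3}$ and $\nu=\zeta=0$, branches of the one-dimensional manifolds $W^u(Q_-)$ and $W^s(Q_+)$ coincide. Their splitting vector has a nonsingular derivative with respect to $(c,\nu)$. The two-dimensional manifolds $W^u(Q_+)$ and $W^s(Q_-)$ have a topologically transverse intersection.

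**Fact II** [13–15]. Suppose every member of a sufficiently smooth one-parameter family of three-dimensional flows has a homoclinic loop to a saddle-focus with eigenvalues $\lambda_u>0$ and $-\varrho\pm i\omega$. Suppose the saddle index $\iota=\varrho/\lambda_u$ lies in $(1/2,1)$ and has nonzero derivative along the family. Then every member has horseshoes, a dense set of parameters has infinitely many hyperbolic attracting periodic orbits, and a set of positive measure has Hénon-like strange attractors.

**Lemma.** *Consider an analytic vector field with three parameters. At a stationary point, let its derivative with respect to state and parameters be onto, so that the nearby stationary states form a three-manifold $E$. Let $P=\sum c_n\lambda^n$ be the characteristic polynomial on $E$, up to an analytic factor that is nonzero at $\lambda=0$. Suppose that at this point:*

- *(A) zero is a triple eigenvalue with a single eigenvector $v$, and all other eigenvalues have negative real part;*
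- *(B) $(c_0,c_1,c_2)$ are local coordinates on $E$;*
- *(C) $\delta c_0\ne0$, where $\delta$ is the derivative along the tangent vector $(v,0)$ of $E$.*

*Then its parameters form an organising centre.*

Homoclinic loops under these conditions are due to Refs. [8,9]. We give the argument because attractors also require $\iota>1/2$ and a varying $\iota$.

*Proof.* By (A) there is an attracting three-dimensional centre manifold of any prescribed finite smoothness. On it the flow takes the form $x'''=F(x,x',x'')$. At stationary points, $(c_0,c_1,c_2)$ is related to $(F_x,F_{x'},F_{x''})$ by an invertible triangular matrix. Condition (C) therefore says $F_{xx}\ne0$. After shifting and scaling $x$,

$$F=\nu_0+\nu_1x'+\nu_2x''-x^2/2+\dots,$$

where the dots are the other terms of degree at least two.

The Jacobian determinant of $(F,F_x,F_{x'},F_{x''})$ with respect to $x$ and the parameters is nonzero by (B). Up to sign, it equals that of $(\nu_0,\nu_1,\nu_2)$ with respect to the parameters. We may thus set $(\nu_0,\nu_1,\nu_2)=(\zeta^6c^2,-\zeta^2,\zeta\nu)$. Rescaling $x\to\zeta^3x$ and $t\to t/\zeta$ gives Eq. (10).

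First take $\nu=\zeta=0$ and let $c\downarrow c_K$. By Fact I, $W^u(Q_-)$ misses $W^s(Q_+)$ by a nonzero vector that tends to zero with a limiting direction. The time it spends near $Q_+$ diverges. Its exit point therefore approaches $W^u_{\rm loc}(Q_+)$, while its exit angle diverges continuously.

Topological transversality provides an arc of the exit circle in $W^u_{\rm loc}(Q_+)$ whose ends are carried to opposite sides of $W^s_{\rm loc}(Q_-)$. On some interval $[c_-,c_+]$ the exit point follows this arc as closely as we wish. The signed distance of the returning orbit from $W^s_{\rm loc}(Q_-)$ then has opposite signs at $c_-$ and $c_+$. Only finite orbit segments are involved, so this sign change persists for small $\nu$ and $\zeta$.

At $\zeta=0$ the trace at $Q_-$ is $\nu=\lambda_u-2\varrho$, so $\iota=\tfrac12-\nu/(2\lambda_u)$. Hence $\iota$ can replace $\nu$ as a parameter. For every small $\zeta>0$ and every $\iota$ slightly above $1/2$, the intermediate value theorem gives a homoclinic loop.

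These loops form a real analytic set in the original parameters. Indeed, the unstable curve and the local stable hypersurface of $Q_-$ in the full system depend analytically on those parameters. Such a set is a countable union of connected analytic manifolds. Since $\iota$ takes uncountably many values on it, one of these manifolds contains an arc along which $\iota$ has nonzero derivative.

Fact II applies to this arc. Horseshoes and any finite number of hyperbolic cycles persist on open parameter sets. Attractors in the centre manifold also attract in the full system. Taking $\zeta$ small places all these parameters in any given neighbourhood. ∎

### Proof of Result 1

The parameters $(G_1^{(0)},G_2^{(0)},\Delta)$ enter Eq. (7) additively. The surjectivity hypothesis therefore holds, and $E$ is parametrised by the state. With $\sigma=\mathcal G_1/\mathcal G_2$ we have $k_1/k_2=\sigma/\rho^2$. Where $\sigma+\rho^2\neq0$ we use $(K,\rho,\theta)$ as coordinates, and $L=K(\sigma-\rho^2)/(\sigma+\rho^2)$.

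Set

$$r=2J\cos\theta,\qquad C=\tfrac12(\rho+\rho^{-1}),\qquad h=\frac{\rho-1}{\rho+1}.$$

Then $S=rC$, $p=-rh(C+1)$, $ph=-r(C-1)$ and $S^2-p^2=r^2$. Equation (9) becomes

$$P=(\lambda+p)\big[(\lambda+K)(\lambda+K+p)+L(S-L)\big]+T\big[S(\lambda+K)+pL\big].$$

In terms of $u_1=K+p$, $u_2=L-T$ and $u_3=S-L-r$, its coefficients are

$$\begin{aligned}c_2&=2u_1,\\ c_0&=(pK+TS)\,u_1+p(S-L)\,u_2,\\ c_1&=(u_1+p)\,u_1-Su_2-(S-L+r)\,u_3.\end{aligned}\tag{11}$$

We solve $u_1=u_3=u_2=0$ in this order. The first equation gives $K=-p$. Then

$$u_3=Kh-L=\frac{2K(\rho^3-\sigma)}{(\rho+1)(\sigma+\rho^2)},$$

which has a simple zero at $\rho^3=\sigma$. Here $\rho\ne0,\pm1$ by hypothesis, so $|C|>1$. Finally, $u_2=r(C-1-C\tan^2\theta)$ has a simple zero at $\tan^2\theta=1-1/C$, which is the stated value.

At this point $k_1=r(\rho-1)$ and $k_2=k_1/\rho$. The stated sign of $\cos\theta$ makes $N_1$ positive. Stationarity requires $G_1^{(0)}=a+k_1/2$ and $G_2^{(0)}=-b+k_2/2$, which together with $\dot\theta=0$ is Eq. (4).

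Since $k_1k_2p\ne0$, condition (A) holds. Each elimination used a simple zero, so the $u_i$ are local coordinates. Equation (11) is triangular with nonzero diagonal entries $2$, $pr$ and $-2r$. This proves (B).

For (C), normalise the kernel vector by $\delta s=1$. Equation (8) gives $\tan\theta\,\delta\theta=T/p=-h$. It follows that

$$\delta a=a(1+h),\quad\delta b=-b(1-h),\quad\delta k_1=-2\delta a,\quad\delta k_2=2\delta b,$$

and hence

$$\delta K=\delta p=-r(2C-1),\quad \delta L=-\delta S=-rh(2C+1),\quad \delta T=rh\big(1-2C-C^{-1}\big).$$

Thus $\delta u_1=-2r(2C-1)$ and $\delta u_2=-rh(2C-1)/C$. Using $pK+TS=-r^2(C-1)$ in Eq. (11), we obtain

$$\delta c_0=\frac{r^3(C-1)(4C^2-1)}{C}\ne0.$$

The Lemma applies. ∎

### Proof of Result 2

A stationary state has $w_1=\kappa+2a$ and $w_2=\kappa-2b$. With $n_j=BN_j/\tilde\Gamma$, it is produced by the parameters

$$\gamma_j=\tilde\Gamma\,\frac{\Lambda+w_jn_j}{\Lambda-w_j},\qquad\Delta=p\tan\theta,\tag{12}$$

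and it has

$$\tau_j=\frac{\Lambda-w_j}{\Lambda\tilde\Gamma(1+n_j)},\qquad k_j=\frac{w_j(\Lambda-w_j)}{\Lambda}\,\frac{n_j}{1+n_j}.\tag{13}$$

We work near $\rho=1$, $\theta=0$, $n_j=0$ and $\Lambda=2\kappa$. There $w_{1,2}=\kappa\pm2J$ lie in $(0,\Lambda)$ because $\kappa>2J$. Thus $0<m_j<1$ and $\gamma_j>\tilde\Gamma\ge\Gamma^\downarrow$, so the states and pump rates are physical when $n_j>0$.

The three parameters act independently on $\dot w_1,\dot w_2,\dot\theta$, and the $w_j$ act independently on the $\dot l_j$. The surjectivity hypothesis therefore holds. At fixed $\Lambda=2\kappa+\varepsilon$ we use $(K,p,\theta)$ as coordinates on $E$.

Let $K,p,\theta$ and $\lambda$ be of order $\varepsilon$. We have $n_2/n_1=\rho^2$, $\ln\rho=-p/(2J)+O(\varepsilon^3)$ and

$$w_1(\Lambda-w_1)-w_2(\Lambda-w_2)=2S(\varepsilon+2p).$$

Inserting these and Eq. (13) into $L=K\tanh[\tfrac12\ln(k_1/k_2)]$ gives

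$$2JL=K[p+q(\varepsilon+2p)]+O(\varepsilon^3),\qquad q=\frac{4J^2}{\kappa^2-4J^2}>0.$$

The reservoir memory enters at leading order, through

$$bX_1-aX_2=p(\lambda+K)+2JL+J(\tau_2-\tau_1)K\lambda+O(\varepsilon^3).$$

By Eq. (13), $J(\tau_2-\tau_1)=2(\beta-1)+O(\varepsilon)$, where $\beta=1+J^2/(\kappa\tilde\Gamma)$.

Now replace $(K,p,\theta,\lambda)$ by $\varepsilon(K,p,\theta,\lambda)$. The function $\varepsilon^{-3}P$ extends analytically to $\varepsilon=0$, where it equals

$$(\lambda+p)\big[\lambda^2+(2\beta K+p)\lambda+D\big]+W(\lambda+K),$$

with $D=K[K+2(1+q)p+q]$ and $W=4J^2\theta^2$. Its coefficients are

$$c_2=2(\beta K+p),\qquad c_0=pD+KW,\qquad c_1=pc_2-p^2+D+W.$$

For $K\neq0$, the equations $c_2=c_0=0$ give $p=-\beta K$ and $W=\beta D$. Then $c_1=(1+\beta)D-\beta^2K^2$ has the simple root

$$K=\frac{q}{2\beta(1+q)-1+\beta^2/(1+\beta)}>0.$$

At this root $W=\beta^3K^2/(1+\beta)>0$, so $\theta$ is real and nonzero. Each elimination was nondegenerate. The implicit function theorem therefore continues the solution to small $\varepsilon>0$, with $n_j>0$, and gives (B). The two remaining eigenvalues tend to $-\gamma_1$ and $-\gamma_2$, and $k_1k_2p\ne0$. This gives (A).

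For (C), put $\delta s=1$ in Eq. (8) at $\lambda=0$, in the unscaled variables. Then $k_j\delta l_j=-J+O(\varepsilon)$ and $\delta\theta=2J\theta/p+O(\varepsilon)$. Equation (13) gives $\delta K=-2J+O(\varepsilon)$, and also $\delta p=-2J+O(\varepsilon)$.

The kernel direction thus tends to $(\delta K,\delta p,\delta\theta)=(1,1,-\theta/p)$, and it is the same in the scaled variables. Along it, $\delta D=D/K+(3+2q)K$ and $\delta W=-2W/p$. Hence

$$\delta c_0=3D-\beta(3+2q)K^2=-\beta K^2\Big(2q+\frac3{1+\beta}\Big)\ne0.$$

By continuity, (C) holds for small $\varepsilon>0$. The Lemma applies, and Eq. (12) yields Eq. (5). ∎

### Proof of Result 3

The strategy of realising a vector field on an invariant manifold follows work on parabolic equations and neural networks [16,17]. The difficulty here is that the couplings must be real and reciprocal, and the nonlinearity must be phase-invariant loss.

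We use two theorems of Fenichel [18]. A compact, overflowing, normally attracting invariant manifold persists under $C^1$-small perturbations. A compact manifold of exponentially stable equilibria of a fast subsystem continues to an attracting slow manifold, whose flow converges smoothly to the reduced flow. All estimates below are on compact sets with $\psi_0\ne0$, modulo the global phase.

*Step 1: a target system.* Extend $f$ to a larger ball so that it points strictly outwards on the boundary. Replace it by a $C^1$-close real polynomial field. For $A=(\psi_0,\dots,\psi_d)$ and $R>0$, define $\dot A=V(A)$ by

$$V_0=R\Big(\frac1{\bar A_0}-A_0\Big),\qquad V_k=R\Big(\frac{\bar A_k}{\bar A_0^2}-A_k\Big)+\frac1{\bar A_0}f_k\Big(\frac{\bar A_1}{\bar A_0},\dots,\frac{\bar A_d}{\bar A_0}\Big).$$

This field commutes with global phase rotations and conserves the phase of $A_0$, which we set to zero. The manifold $A_0=1$, $A_k=x_k\in\mathbb R$ is overflowing invariant and carries the flow $\dot x=f(x)$.

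The normal deviations $\delta A_0$ and $y=\mathrm{Im}(A_1,\dots,A_d)$ obey $\delta\dot A_0=-2R\,\delta A_0$ and $\dot y=-(2R+Df)y$ to first order. For large $R$ the manifold is therefore normally attracting.

Since $V_k+RA_k$ depends only on $\bar A$, we can write $V_k=\partial\Phi/\partial A_k$ as a Wirtinger derivative, with

$$\Phi=\sum_{k=0}^d\Big[A_k(V_k+RA_k)-\tfrac R2A_k^2\Big],\qquad \Phi(e^{i\phi}A)=e^{2i\phi}\Phi(A).$$

*Step 2: approximation by saturated responses.* Let $\Theta(u)$ be the unique solution $z$ of $z+|z|^2z=u$. It is real analytic on $\mathbb C$. Near zero, Lagrange inversion gives

$$\Theta(u)=\sum_{n\ge0}\frac{(-1)^n}{2n+1}\binom{3n}{n}u^{n+1}\bar u^n,$$

in which no coefficient vanishes. We claim that $V$ is a $C^2$ limit of finite sums

$$\sum_j\alpha_j\,\xi_j\,\Theta(\xi_j\cdot A),\qquad\alpha_j>0,\quad\xi_j\in\mathbb C^{d+1},\tag{14}$$

where $\xi\cdot A=\sum_k\xi_kA_k$. We adapt the differentiation argument of Ref. [19].

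Replacing $\xi_j$ by $e^{i\phi}\xi_j$ multiplies its term by $e^{2i\phi}$. The closure of the sums (14) is therefore a complex vector space. It contains $\xi\,\Theta(t\,\xi\cdot A)$ for real $t$, and hence all its $t$-derivatives at $t=0$. The odd derivatives are nonzero multiples of

$$\partial_A\big[(\xi\cdot A)^{n+2}(\bar\xi\cdot\bar A)^n\big].$$

Monomials in $\xi,\bar\xi$ are linearly independent functions of $\xi$. The space thus contains $\partial_A(A^I\bar A^{I'})$ for all multi-indices with $|I|=|I'|+2$.

Now approximate $\Phi$ in $C^3$ by polynomials in $A,\bar A$ on a phase-invariant compact set. Averaging over the global phase with weight $e^{-2i\phi}$ fixes $\Phi$ and retains exactly these monomials. This proves the claim.

*Step 3: nonlinear sites.* Given a sum (14), consider

$$\dot A=\sum_j\alpha_j\xi_jz_j,\qquad \mu\dot z_j=\xi_j\cdot A-z_j-|z_j|^2z_j.$$

The fast equilibrium $z_j=\Theta(\xi_j\cdot A)$ has eigenvalues $-(1+|z_j|^2)/\mu$ and $-(1+3|z_j|^2)/\mu$. As $\mu\to0$, the slow flow converges to (14).

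In the amplitudes $\sqrt{\mu\alpha_j}\,z_j$, the coupling between $A_k$ and auxiliary site $j$ equals $\sqrt{\alpha_j/\mu}\,(\xi_j)_k$ in both directions. The auxiliary interaction is $\mathcal G_j=-1/(\mu^2\alpha_j)<0$.

*Step 4: real tunnelling.* It remains to implement a symmetric complex coupling $Z$ between two amplitudes $\psi$ and $\psi'$. Its imaginary part is direct tunnelling of strength $-\mathrm{Im}\,Z$. For the real part we use a lossy intermediate mode, as in reservoir engineering [20].

Choose real $s,s'$ with $ss'=-\mathrm{Re}\,Z$. Add a site $\chi$ with linear gain $-1/\mu'^2$, tunnel-coupled to $\psi$ and $\psi'$ with strengths $s/\mu'$ and $s'/\mu'$. Writing $\chi=-i\mu'y$ gives

$$\mu'^2\dot y=-y+s\psi+s'\psi',$$

while $\dot\psi$ and $\dot\psi'$ receive the terms $-sy$ and $-s'y$. As $\mu'\to0$ this produces the coupling $\mathrm{Re}\,Z$ and the local losses $s^2$ and $s'^2$. We cancel these losses with on-site gain. Giving every remaining linear site the interaction $\mathcal G=-\mu'$ does not change the limit, and the network now has the form (6).

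Choose $R$ first, then the sum (14), then $\mu$, and finally $\mu'$. The manifold of Step 1 persists inside the two nested attracting slow manifolds. Its vector field can be made arbitrarily $C^1$-close to $f$. ∎

## References

[1] K. J. H. Peters, P. Schnorrenberg, D. Ehrmanntraut, N. Longen and J. Schmitt, *Limit Cycles in a Photonic Dimer with Tuneable Non-Hermitian Interactions*, arXiv:2609.07967.

[2] K. V. Kepesidis *et al.*, New J. Phys. **18**, 095003 (2016).

[3] J. Hizanidis and K. G. Makris, arXiv:2408.09154 and arXiv:2605.29844.

[4] *Routes to chaos in a class-B laser coupled to a neutral resonator*, arXiv:2204.10821; J. Diaz-Avila *et al.*, arXiv:2606.26271.

[5] X. Gao, H. He, S. Sobolewski, A. Cerjan and C. W. Hsu, Nat. Commun. **15**, 8618 (2024).

[6] X. Gao, H. He, W. W. Chow, A. Cerjan and C. W. Hsu, arXiv:2501.14223.

[7] A. Arneodo, P. Coullet, E. A. Spiegel and C. Tresser, Physica D **14**, 327 (1985).

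[8] S. Ibáñez and J. A. Rodríguez, J. Differential Equations **208**, 147 (2005).

[9] P. G. Barrientos, S. Ibáñez and J. A. Rodríguez, *Heteroclinic cycles arising in generic unfoldings of nilpotent singularities*, J. Dyn. Differential Equations **23**, 999 (2011); arXiv:1507.06249.

[10] F. Drubi, S. Ibáñez and J. A. Rodríguez, J. Differential Equations **239**, 371 (2007).

[11] I. Ovsyannikov, D. Turaev and S. Zelik, arXiv:1410.0825.

[12] Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. **55**, 356 (1976).

[13] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965); Math. USSR Sb. **10**, 91 (1970).

[14] I. M. Ovsyannikov and L. P. Shilnikov, Math. USSR Sb. **58**, 557 (1987).

[15] A. J. Homburg, *Periodic attractors, strange attractors and hyperbolic dynamics near homoclinic orbits to saddle-focus equilibria*, Nonlinearity **15**, 1029 (2002); L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

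[16] P. Poláčik, J. Differential Equations **89**, 244 (1991).

[17] S. Vakulenko and O. Radulescu, *Flexible and robust networks*, arXiv:1203.0180.

[18] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); J. Differential Equations **31**, 53 (1979).

[19] M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken, Neural Networks **6**, 861 (1993).

[20] A. Metelmann and A. A. Clerk, Phys. Rev. X **5**, 021025 (2015).
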